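\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\C}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\mm}{\mathbf{m}}\newcommand{\nn}{\mathbf{n}}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}
\newcommand{\lSi}{\overline{\Sigma}}\newcommand{\tSi}{\widetilde{\Sigma}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Gr}{Gr}
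\DeclareMathOperator{\eu}{eu}\DeclareMathOperator{\Aut}{Aut}

\title{On the enumeration of complex plane curves with four multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the class of the stratum of plane curves with at most four ordinary multiple points.
The multiplicities are arbitrary, and the formula holds in every degree in which irreducible curves of this kind exist.
The collisions of the points are described through the $F$-polynomials of the four subspace quiver.

As an application we show that the number of curves with $r$ ordinary multiple points is piecewise quasi-polynomial
in the degree and the multiplicities if and only if $r\le3$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The setup and the problem}
All the varieties in this paper are complex. Fix a degree $d$ and multiplicities $m_1\ge\dots\ge m_r\ge2$.

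\begin{Definition}
The stratum $\Sigma_{m_1\dots m_r}\subset|\cO_{\PP^2}(d)|$ consists of the irreducible curves that have exactly $r$
singular points, these being ordinary multiple points of multiplicities $m_1,\dots,m_r$.
\end{Definition}

The degree of the closure $\lSi_{m_1\dots m_r}$ counts such curves through the appropriate number of general points.
We ask for a formula for this degree, and for the nature of its dependence on the multiplicities.

As long as the singular points are distinct, they impose obvious linear conditions on the curve.
The difficulty is to find the limits of these conditions when the points collide, for all multiplicities at once.

\subsection{The known results}
We mention only the work closest to ours.
\begin{itemize}
\item Nodal curves are counted in all degrees by the recursion of Caporaso and Harris \cite{CH}.
Explicit formulas for collections of singularities of small total codimension are due to Vainsencher \cite{Va},
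Kleiman and Piene \cite{KP}, Kazarian \cite{Kaz}, and Basu and Mukherjee \cite{BM}, among others.
Four triple points have codimension $16$, which is already outside the range of these formulas.
\item Li and Tzeng \cite{LT} and Rennemo \cite{Re} proved that for fixed singularity types and $d\gg0$ the count is
given by a universal polynomial. They do not compute this polynomial.
\item Kerner \cite[Theorem 4.2]{Ke} found the class of the stratum for two ordinary points of arbitrary
multiplicities, for $d\ge m_1+m_2$. He asked how the degrees of strata depend on the invariants of the
singularities. He also observed that his answer is polynomial only after the two multiplicities are ordered.
\item The collisions of three fat points were studied by Evain, cf.\ \cite[\S1.4]{Ev}.
\end{itemize}

\subsection{Our results}
Theorem \ref{ThmFormula} extends Kerner's enumeration from two points to four. It gives the multi-degree of the
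lifted stratum, for all multiplicities and all $d\ge m_1+m_2$, as a finite sum of explicit rational functions.
Below this bound the stratum is empty. The theorem also yields the universal polynomials for at most four multiple points
on any surface (Corollary \ref{CorSurfaces}).

Theorem \ref{ThmDependence} concerns the dependence on the multiplicities, for any number of points.
For $r\le3$ the degree is a piecewise quasi-polynomial. For every $r\ge4$ it is not. Already for equal
multiplicities $m$, the coefficient of $d^{2r-6}$ is a sequence in $m$ whose generating series has a natural boundary.
The change occurs because the quiver $D_4$, which governs three points, has finitely many indecomposable
representations, while the quiver $\widetilde D_4$ has infinitely many.

For $r\ge5$ we do not obtain a full formula. We get only the eight leading coefficients in $d$.
\medskip

The method is to place the four points on a conic and to write a basis of the linear system that stays independent
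in every limit. Several ideas here come from cluster theory. The basis consists of the $F$-polynomials \cite{CC,DWZ}
of general representations. The link between cluster algebras and linear systems on blown-up surfaces is from
\cite{GHK}. Polytopes of subrepresentations are studied in \cite{BKT,Fei}. The independence property is modelled on
the valuative independence of theta functions \cite{CMMM}; we prove the version we need directly.

\subsection{Contents of the paper}
In \S\ref{SecBackground} we introduce the lifted stratum and collect facts about quivers and fans.
In \S\ref{SecMethod} we localize over the space of pencils of conics and find the flat limits.
The two theorems are stated and proved in \S\ref{SecResults}. The Appendix checks the case of four nodes against \cite{KP}.

\section{Some relevant notions and auxiliary results}\label{SecBackground}
We write $a_+=\max(a,0)$. For a vector $(v_1,\dots,v_4)$ or $(v_0;v_1,\dots,v_4)$ we put $|v|=v_1+\dots+v_4$.
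The part of degree $k$ of a power series $f$ is $\{f\}_k$.

\subsection{The lifted stratum}
Let $V_d=\C[x,y,z]_d$. Fix $\mm=(m_1\ge\dots\ge m_4\ge0)$ and $d\ge m_1+m_2$. Let $U\subset(\PP^2)^4$ be the set of
quadruples with no three points collinear. It is a single $GL_3$-orbit. So the forms of multiplicity at least $m_k$
at the $k$-th point, for all $k$, make up a subbundle $K\subset V_d\otimes\cO_U$.

The {\it lifted stratum} $\tSi_\mm$ is the closure of $\PP(K)$ in $(\PP^2)^4\times|\cO_{\PP^2}(d)|$.
Let $H_1,\dots,H_4,F$ be the hyperplane classes. The class of $\tSi_\mm$ is determined by the multi-degrees
\[
N_\nn=\int_{\tSi_\mm}H_1^{n_1}\cdots H_4^{n_4}F^{\dim\tSi_\mm-|\nn|},\qquad \nn\in\{0,1,2\}^4.
\]

\begin{Lemma}\label{LemEnumerative}
Let $r\le4$. Put $n_k=0$ for $k\le r$, and $m_k=0$, $n_k=2$ for $k>r$. The stratum $\Sigma_{m_1\dots m_r}$ is
non-empty if and only if $d\ge m_1+m_2$ and $d^2>\sum m_k^2$. In this case it is irreducible and
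$\deg\lSi_{m_1\dots m_r}=N_\nn/|\Aut|$, where $\Aut$ is the group of permutations preserving $(m_1,\dots,m_r)$.
\end{Lemma}
\begin{proof}
Let $C$ belong to the stratum. By B\'ezout's theorem $d\ge m_1+m_2$. On the blowup of the singular points the strict
transform $\tilde C$ is smooth, and $\tilde C^2=2g-2+3d-|\mm|>2g-2$. Hence $H^1(\cO(\tilde C))=0$, i.e.\ the
multiplicity conditions are independent. Being smooth, connected and transversal to the exceptional curves are open
conditions on $\tilde C$. So the stratum, with the singular points ordered, is open in the projective bundle over
the set of configurations that impose independent conditions. This gives the irreducibility and the degree.

On the quintic del Pezzo surface the inequality $d\ge m_1+m_2$ says that the class $(d;\mm)$ is nef, hence
base point free. If its square is positive, then the general member lies in the stratum by Bertini's theorem.
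Otherwise the system is composed with a pencil of lines or conics, and has no irreducible singular members.
\end{proof}

For $d>\sum m_k$ irreducibility is automatic, for any $r$. Indeed, a splitting $C=C'\cup C''$ gives
$d'd''=\sum m_k'm_k''$, whence $d'\le\sum m'_k$ and $d''\le\sum m''_k$.

We use the following result of Li and Tzeng \cite[Theorems 3.1 and 3.2]{LT}. For a sufficiently ample line bundle $L$ on
a smooth projective surface $S$, the number of curves with the given singularities in a general subsystem of $|L|$ of
the appropriate dimension is
\begin{equation}\label{EqLT}
\frac1{|\Aut|}\sum_{B_1\sqcup\dots\sqcup B_l=\{1,\dots,r\}}a_{B_1}\cdots a_{B_l}.
\end{equation}
The sum is over unordered partitions. Each $a_B$ is a linear form in $L^2,LK_S,K_S^2,c_2(S)$ that depends only on the
multiplicities $m_k$, $k\in B$. For the plane, $a_B$ has degree at most two in $d$.

\subsection{The four subspace quiver}\label{SecQuiver}
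A {\it representation} $M$ is a collection of linear maps $M_k\to M_0$, $k=1,\dots,4$.
The Euler form $\dim\Hom-\dim\Ext^1$ on dimension vectors is
\[
\langle a,b\rangle=a\cdot b-|a|b_0,\qquad\text{so that}\qquad\langle a,a\rangle=\sum_{k=1}^4(a_k-a_0/2)^2 .
\]
The last expression vanishes only on the multiples of $\de=(2;1,1,1,1)$.

Write $\be\into\al$ if every representation of dimension $\al$ has a subrepresentation of dimension $\be$.
By Schofield \cite[Theorems 3.3 and 5.4]{Sc}, for $0\le\be\le\al$ this is equivalent to each of the following:
\begin{itemize}
\item $\Ext^1(L,N)=0$ for some representations $L,N$ of dimensions $\be$, $\al-\be$;
\item $\langle\be',\al-\be\rangle\ge0$ for all $\be'\into\be$.
\end{itemize}
The second condition is a numerical recursion for the relation $\into$. For $w\in\R^5$ put
\[
h_\al(w)=\min_{\be\into\al}w\cdot\be .
\]
This function is concave and piecewise linear. For each $\al$ fix a general representation $M^\al$ of dimension $\al$.
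The dimensions of its subrepresentations are exactly the vectors $\be\into\al$.

Fix $w$ and call $w\cdot\dim L$ the {\it weight} of $L$. The subrepresentations of $M$ of minimal weight are closed
under sums and intersections. Let $M'$ be the smallest of them, and put $M''=M/M'$. The non-zero quotients of $M'$ have
negative weight, and the subrepresentations of $M''$ have non-negative weight. Therefore, for any $M$ and $N$,
\begin{equation}\label{EqTorsion}
\Hom(M',N'')=0,\qquad (M'\oplus N'')'=M' .
\end{equation}
Put $\be_w(\al)=\dim(M^\al)'$. Note that $(M^\al)'$ is the only subrepresentation of $M^\al$ of this dimension.

\subsection{Piecewise polynomial functions}\label{SecFans}
Let $\cC\subset\R^5$ be a union of five-dimensional cones $\si$ of a finite unimodular fan.
Let $\phi$ be a continuous function on $\cC$ that equals a polynomial $\phi_\si$ on each $\si$.
Let $\xi_{\si,1},\dots,\xi_{\si,5}$ be the linear forms dual to the primitive generators of $\si$. Put
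\[
\int_\cC\phi=\sum_{\si\subset\cC}\frac{\phi_\si}{\xi_{\si,1}\cdots\xi_{\si,5}} .
\]
This is the localization sum on the corresponding toric variety. We recall its standard properties, cf.\ \cite{Br}.
It does not depend on the fan and is linear over polynomials. Its poles lie on the hyperplanes spanned by the boundary
facets of $\cC$. It is a polynomial if $\phi$ vanishes on the boundary.

Let $\psi$ be linear on the cones, equal to $1$ at the generator of an interior ray $\rho$ and to $0$ on the other rays.
Let $\Phi$ be convex and linear on the cones. Then
\begin{equation}\label{EqBrion}
\int_\cC\psi\,\Phi^5=5!\int_{P_\rho}\xi\,d\xi .
\end{equation}
Here $P_\rho$ is the convex hull of the linear forms $\Phi_\si$ for $\si\supset\rho$, and $d\xi$ is the
four-dimensional lattice measure.

\section{The method}\label{SecMethod}
\subsection{Localization over the pencils of conics}
Let $G=\Gr(2,V_2)$. Let $\cX$ be the closure of $U$ in $(\PP^2)^4\times G\times\Gr(\operatorname{rk}K,V_d)$,
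where a quadruple is sent to its pencil of conics and to its linear system. Then $K$ extends to a subbundle on $\cX$.
With $Q=V_d/K$ we have
\begin{equation}\label{EqSegre}
N_\nn=\int_\cX H_1^{n_1}\cdots H_4^{n_4}\,c_{8-|\nn|}(Q).
\end{equation}

Let the diagonal torus $T$ act on $x,y,z$ with the weights $t_1,t_2,t_0$. The weight of $x^ay^bz^{d-a-b}$ is denoted by
\[
[a,b]=at_1+bt_2+(d-a-b)t_0 .
\]
We push an equivariant class $\phi$ forward along $\pi:\cX\to G$ and apply the localization formula \cite{EG} on $G$.
Up to permutations of the variables, the fixed pencils are
\begin{equation}\label{EqPencils}
\langle xy,y^2\rangle,\qquad\langle xy,yz\rangle,\qquad\langle xy,z^2\rangle,\qquad\langle x^2,y^2\rangle,
\end{equation}
with orbits of lengths $6,3,3,3$. Their contributions can be computed on slices.

\begin{Lemma}\label{LemSlice}
Let $f:S\to G$ be a $T$-equivariant map from a smooth variety, such that $GL_3\times S\to G$ is smooth.
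Let $W\to\cX\times_GS$ be proper, birational and equivariant, with $W$ smooth. If $s\in S$ is an isolated fixed point,
then the contribution of $f(s)$ to $\int_\cX\phi$ is
\[
\frac{\eu(T_sS)}{\eu(T_{f(s)}G)}\sum_Z\int_Z\frac{\phi}{\eu(N_{Z/W})},
\]
where $Z$ runs over the components of $W^T$ above $s$, and $\eu$ is the equivariant Euler class.
\end{Lemma}
\begin{proof}
Put $\cX_S=\cX\times_GS$. Since $\pi$ is $GL_3$-equivariant, $GL_3\times\cX_S$ is the pull-back of $\cX$ under a smooth map.
So $\cX_S$ is reduced, its part over $U$ is dense, and the Gysin pull-back of $[\cX]$ is $[\cX_S]$.
Hence $f^*\pi_*(\phi\cap[\cX])$ is the push-forward of $\phi\cap[W]$. Restrict this class to $s$ and localize on $W$.
\end{proof}

We use two slices. The first is $S=\C\times\PP^4$, the set of pairs consisting of $\ep\in\C$ and a pencil that
contains $xy-\ep z^2$. It covers the first three pencils in (\ref{EqPencils}). The map $GL_3\times\C\to\PP(V_2)$ is
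smooth, hence so is $GL_3\times S\to G$.

The second is $S'=\C^4$, the set of pencils
\[
\langle x^2-c_1yz-c_2z^2,\ y^2-c_3xz-c_4z^2\rangle .
\]
At the origin $S'$ is transversal to the $GL_3$-orbit. The homotheties contract $S'$ to the origin, so
$GL_3\times S'\to G$ is smooth everywhere.

It remains to construct $W$ for each slice.

\subsection{A basis of the linear system}
Set $z=1$ and $c=xy-\ep$. For $(\ep,\la_1,\dots,\la_4)\in(\C^*)^5$ let $P_k$ be the point $c=1+\la_kx=0$.
For $(i,j)\in\Z^2$ put
\[
\al(i,j)=\big((-i)_+;\,(m_1-j)_+,\dots,(m_4-j)_+\big),
\]
and let
\[
\Theta=\big\{(i,j)\ \big|\ 0\le j\le\min(d-m_1,d/2),\quad 2j-d\le i\le d-2j-\textstyle\sum_k(m_k-j)_+\big\}.
\]
Let $\Gr_\be(M)$ be the variety of subrepresentations of dimension $\be$, and $\chi$ the Euler characteristic.
For $\al=\al(i,j)$ define
\begin{equation}\label{EqTheta}
\theta_{ij}=\sum_{\be\into\al}\chi\big(\Gr_\be(M^\al)\big)\,\la^\be\,x^{i+|\be|}\,c^{\,j+\al_0-\be_0},
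\qquad \la^\be:=\ep^{\be_0}\la_1^{\be_1}\cdots\la_4^{\be_4}.
\end{equation}

\begin{Proposition}\label{PropBasis}
If the $\la_k$ are distinct, then the $\theta_{ij}$ with $(i,j)\in\Theta$ form a basis of the fibre of $K$ at $(P_1,\dots,P_4)$.
\end{Proposition}
\begin{proof}
Put $M=M^\al$, $Y_0=\ep/c$ and $Y_k=\la_kx$. Then $\theta_{ij}=x^ic^{j+\al_0}\sum\chi(\Gr_\be(M))Y^\be$.
We compute this sum over the subrepresentations $L$ in two ways. Note that the Grassmannians of an $n$-dimensional
space have the generating polynomial $(1+Y)^n$.

First fix $L_1,\dots,L_4$. Then $L_0$ is any subspace containing their images, and these images span a subspace of
codimension at least $\al_0-|\be|$. So the coefficient of $x^{i+n}$ in (\ref{EqTheta}) is a polynomial in $c$
divisible by $(c+\ep)^{(\al_0-n)_+}$. Since $c+\ep=xy$ and $\al_0\ge-i$, the function $\theta_{ij}$ is a polynomial in $x,y$.

Next fix $L_0$, of codimension $n$. Then $L_k$ is any subspace of the preimage of $L_0$, which has dimension at least
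$\al_k-n$. So the coefficient of $c^{j+n}$ is divisible by $(1+\la_kx)^{(\al_k-n)_+}$. Thus $\theta_{ij}$ has
multiplicity at least $j+\al_k\ge m_k$ at $P_k$. For $n=0$ we get
\begin{equation}\label{EqRestriction}
(\theta_{ij}/c^j)|_{c=0}=\ep^{\al_0}x^i\prod_k(1+\la_kx)^{(m_k-j)_+}.
\end{equation}

Now we bound the degree. The map $M_1\oplus M_2\to M_0$ has maximal rank, so
$\be_1+\be_2-\be_0\le(\al_1+\al_2-\al_0)_+$. The same holds for the indices $3,4$. Hence every term of
(\ref{EqTheta}) has degree at most
\[
i+2j+\max(\al_0,\al_1+\al_2)+\max(\al_0,\al_3+\al_4)\ \le\ 2j+\max(-i,\ \al_1+\al_2,\ i+|\al|).
\]
This is at most $d$, by the definition of $\Theta$ and because $d\ge m_1+m_2$. So $\theta_{ij}\in K$.

Finally, take $c^jg\in K$ with $c\nmid g$. Then $(m_1-j)_+\le\deg g\le d-2j$. The restriction of $g$ to $c=0$ is a
Laurent polynomial in $x$ with exponents between $2j-d$ and $d-2j$, divisible by $\prod(1+\la_kx)^{(m_k-j)_+}$.
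The functions (\ref{EqRestriction}) are a basis of such Laurent polynomials. Descending induction on $j$ finishes the proof.
\end{proof}

\subsection{Collisions on the conic $xy=\ep$}
The following lemma is the key step. It says that the leading terms of the $\theta_{ij}$ are distinct in every degeneration.

\begin{Lemma}\label{LemInjective}
For every $w\in\R^5$ the map
\[
(i,j)\mapsto(i+|\be|,\ j+\al_0-\be_0),\qquad \al=\al(i,j),\quad\be=\be_w(\al),
\]
is injective.
\end{Lemma}
\begin{proof}
Write $(-i;m_1-j,\dots,m_4-j)=\al-\al^-$. Then $\al^-\ge0$, and the supports of $\al$ and $\al^-$ are disjoint.
Let $M=M^\al$, and let $\al',\al''$ be the dimensions of $M',M''$. Define $\ga,\ga^-,N,\ga',\ga''$ in the same way
for a second pair with the same image. Put
\[
a=\al'-\ga',\qquad b=\al''-\ga'',\qquad g=\al^--\ga^- .
\]
The equality of the images reads $g_0=a_0+b_0-|a|$ and $g_k=a_k+b_k-b_0$. Equivalently,
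$g\cdot v=\langle a,v\rangle+\langle v,b\rangle$ for all $v$. In particular
\[
g\cdot a=\langle a,a\rangle+\langle a,b\rangle,\qquad g\cdot b=\langle b,b\rangle+\langle a,b\rangle .
\]
By the disjointness of supports $g\cdot a=-\al^-\cdot\ga'-\ga^-\cdot\al'\le0$, and similarly $g\cdot b\le0$.
On the other hand,
\[
\langle a,b\rangle=\langle\al',\al''\rangle+\langle\ga',\ga''\rangle+\dim\Ext^1(M',N'')+\dim\Ext^1(N',M'')
\]
by (\ref{EqTorsion}). All four terms are non-negative, since $\al'\into\al$ and $\ga'\into\ga$.
Therefore both $\Ext$ groups vanish, and $a=s\de$, $b=s'\de$ for some integers $s,s'$.

Now $g=(s'-s)(2;-1,-1,-1,-1)$. Suppose $s\ne s'$. Then $a$ or $b$ is non-zero, so $\al$ or $\ga$ has all entries
positive, and $\al^-$ or $\ga^-$ vanishes. This is impossible, as $g$ has entries of both signs. So $s=s'$ and $g=0$.

It remains to show that $s=0$. By symmetry we may suppose $s>0$. The representations $M'\oplus N''$ and
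$N'\oplus M''$ have the same dimension $\mu$. The vanishing of the $\Ext$ groups gives $\al'\into\mu$ and $\ga'\into\mu$.
Applying (\ref{EqTorsion}) to $N'\oplus M''$ we get $w\cdot\ga'\le w\cdot\al'$. Hence a subrepresentation of
$M'\oplus N''$ of dimension $\ga'$ has minimal weight, and so contains $M'$. This contradicts $\al'=\ga'+s\de$.
\end{proof}

On the half-space $w_0\ge0$ define
\begin{equation}\label{EqRoots}
\begin{aligned}
\kappa_{ij}&=[\,j+i_+,\ j+(-i)_+]+h_{\al(i,j)}(w),\qquad (i,j)\in\Theta,\\
\hat H_k&=t_1-\min(0,w_k)-\min(0,w_0+w_k).
\end{aligned}
\end{equation}
The representation $M^\de$ consists of four distinct lines in a plane. So on this half-space
\[
h_\de(w)=\min_{A\subset\{1,2,3,4\}}\Big(\min(\#A,2)\,w_0+\sum_{k\in A}w_k\Big).
\]
Let $\cC_l$ be the part of the half-space where this minimum is attained on a subset with $l$ elements.

Choose a unimodular fan supported on the half-space, such that $h_\de$, the $\hat H_k$ and the $\kappa_{ij}$ are affine
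on its cones. Let $W\supset(\C^*)^5$ be its toric variety. The function $\ep:W\to\C$ is proper.
The torus $T$ acts on $(\ep,\la_1,\dots,\la_4)$ with the weights
\[
w(t)=(2t_0-t_1-t_2;\ t_1-t_0,\dots,t_1-t_0).
\]

\begin{Proposition}\label{PropToric}
The points $P_k$ define a proper birational morphism $W\to\cX\times_GS$. On $W$ the bundle $K$ is a direct sum of
line bundles indexed by $\Theta$. Their $T$-equivariant Chern classes, and the classes $H_k$, are the specializations
at $w=w(t)$ of the toric classes $\kappa_{ij}$ and $\hat H_k$.
The fixed point of a maximal cone in $\cC_0,\dots,\cC_4$ is mapped to $\langle xy,\mu\rangle$, with
$\mu=y^2,yz,z^2,xz,x^2$ respectively.
\end{Proposition}
\begin{proof}
Let $\si$ be a maximal cone, with $h_{\al}=w\cdot\be_\si$ on $\si$, where $\al=\al(i,j)$. Then
$\la^{-\be_\si}\theta_{ij}$ is a regular section of $V_d$ on the chart of $\si$. Take a point of this chart, and let $w$
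lie in the relative interior of the face that corresponds to its orbit. At this point only the terms of
(\ref{EqTheta}) with $w\cdot\be=h_\al(w)$ survive. They satisfy $\be\ge\be_w(\al)$. The term with $\be=\be_w(\al)$
is non-zero, because its Grassmannian is a point.

Among the surviving monomials $x^ac^b$, this term is the only one with the smallest $a-b$.
By Lemma \ref{LemInjective} these monomials are distinct for distinct $(i,j)$. As $x$ and $c$ are algebraically
independent for every $\ep$, the sections are linearly independent at our point. So they span a subbundle,
which extends $K$ by Proposition \ref{PropBasis}. The line spanned by $\theta_{ij}$ is the toric line bundle of class
$h_\al$, twisted by the character of the monomial with $\be=0$. This gives $\kappa_{ij}$.

Apply the same argument to the lines through $P_k$. Their basis is $z+\la_kx$, $y+\ep\la_kz$, and the quotient bundle has
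class $\hat H_k$. Apply it also to the conics through the four points. Their basis is $c$, $\theta_{-2,0}$, with
$\al(-2,0)=\de$. We obtain the morphism and the last statement.
The morphism is proper because $\ep$ is proper. It is birational because the $\la_k$ just order the base points of the pencil.
\end{proof}

\subsection{Collisions near the pencil $\langle x^2,y^2\rangle$}
Let $W'$ be the total space of $\cO(-1,-1,-1)$ over $(\PP^1)^3$, with coordinates $(u_k:v_k)$ on the base and
$\varrho$ on the fibre. For $k=1,2,3$ put
\begin{gather*}
\xi_k=\varrho\,v_k\prod_{l\ne k}u_l,\qquad\eta_k=\varrho\,u_k\prod_{l\ne k}v_l,\\
P_4=\sum_l(\xi_l,\eta_l),\qquad P_k=2(\xi_k,\eta_k)-P_4 .
\end{gather*}
These four points lie on the conics of the pencil in $S'$ with
\[
c_1=2\varrho u_1u_2u_3,\qquad c_2=\sum\xi_k^2,\qquad c_3=2\varrho v_1v_2v_3,\qquad c_4=\sum\eta_k^2 .
\]
The fixed points of $W'$ lie on the zero section and are indexed by the subsets $A\subset\{1,2,3\}$. Namely,
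$u_k=0$ for $k\in A$ and $v_k=0$ for $k\notin A$. The weight of $v_k/u_k$ is $t_1-t_2$, and that of $c_1$ is $t_0+t_2-2t_1$.
So the product of the tangent weights at the fixed point $A$ is
\[
\eu_A=(-1)^{\#A}(t_1-t_2)^3\big(t_0+t_2-2t_1+\#A\cdot(t_1-t_2)\big).
\]

Put $f_k(e)=(m_k+m_4-e)_++(|\mm|-m_k-m_4-e)_+$. Let $B_A$ be the set of pairs $(a,b)\in\Z^2$ such that, with $e=a+b$,
\[
\max(m_1,|\mm|/2)\le e\le d,\qquad a\ge\sum_{k\in A}f_k(e),\qquad b\ge\sum_{k\notin A}f_k(e),
\]
and such that $a-\sum_{k\in A}f_k(e)$ is even if $2e=|\mm|$.

\begin{Proposition}\label{PropSegre}
The points $P_k$ define a proper birational morphism $W'\to\cX\times_GS'$. The fibre of $K$ at the fixed point $A$ is
spanned by the monomials $x^ay^b$ with $(a,b)\in B_A$.
\end{Proposition}
\begin{proof}
The four base points of a general pencil in $S'$ have sum zero. So an ordering of them determines vectors
$(\xi_k,\eta_k)$ as above, and the first conic gives $c_1\eta_k=2\prod_{l\ne k}\xi_l$.
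Thus $u_k=1$, $v_k=2\xi_k/c_1$, $\varrho=c_1/2$ is the inverse rational map. The map $W'\to S'$ is proper, since the eight
Segre coordinates $\xi_k,\eta_k,c_1/2,c_3/2$ are integral over $S'$.

We must show that $K$ extends to a subbundle on $W'$. The locus where it does not extend is closed and $T$-stable.
If it is non-empty, then it meets the zero section and contains a fixed point. So it suffices to work near the fixed point $A$.

The line through $P_k,P_4$ and the line through the other two points have the equations
\[
v_k(x-\xi_k)-u_k(y-\eta_k),\qquad v_k(x+\xi_k)+u_k(y+\eta_k).
\]
Both specialize to $x$ if $k\in A$, and to $y$ otherwise.

Let $K_e\subset K$ consist of the polynomials of degree at most $e$, at a general point of $W'$.
By B\'ezout's theorem $K_e=0$ unless $e\ge m_1$ and $2e\ge|\mm|$. Assume these inequalities. Then each element of $K_e$
contains the line $P_kP_l$ at least $f_{kl}=(m_k+m_l-e)_+$ times. Removing these lines leaves a system of degree
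$e'=e-\sum_{k<l}f_{kl}$ with multiplicities $m'_k=m_k-\sum_{l\ne k}f_{kl}$. The two inequalities imply
\[
m_k'\ge0,\qquad m_k'+m_l'\le e',\qquad 2e'-|\mm'|=2e-|\mm| .
\]
We have $\dim K_e/K_{e-1}\le e'+1$. If $2e=|\mm|$, then all the $m_k'$ equal $e'/2$, the residual system is composed
with the pencil, and $\dim K_e=e'/2+1$. Summing over $e$ we get $\operatorname{rk}K\le\#B_A$.

Conversely, renumber the points so that $m_1'\ge\dots\ge m_4'$. The residual system contains the products of
\begin{itemize}
\item $m_4'$ conics of the pencil;
\item $m_3'-m_4'$ conics through $P_1,P_2,P_3$;
\item $m_1'-m_3'$ lines through $P_1$, $m_2'-m_3'$ lines through $P_2$, and $e'-m_1'-m_2'$ arbitrary lines.
\end{itemize}
The factors can be chosen regular near $A$, with any prescribed limit in $\{x^2,y^2\}$, $\{x^2,xy,y^2\}$ and $\{x,y\}$
respectively. (For $xy$, multiply the line $P_1P_2$ by a horizontal or vertical line through $P_3$.)
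If $2e>|\mm|$, then not all the factors are of the first kind, and we get every monomial of degree $e'$.
If $2e=|\mm|$, we get every monomial of degree $e'$ in $x^2,y^2$. So each monomial of $B_A$ is the value at $A$ of a
regular section that lies generically in $K$. These sections span the required subbundle.
\end{proof}

\section{The degrees of the strata}\label{SecResults}
\subsection{Four ordinary multiple points}
In the products below $(a,b)$ runs over the pairs of non-negative integers with $a+b\le d$.
Using the functions (\ref{EqRoots}), put
\[
\phi=\prod_{k=1}^4\hat H_k^{n_k}\cdot
\bigg\{\frac{\prod_{(a,b)}(1+[a,b])}{\prod_{(i,j)\in\Theta}(1+\kappa_{ij})}\bigg\}_{8-|\nn|},
\]
where the degree is counted in $t$ and $w$ together. Put
\[
J_l=\Big(\int_{\cC_l}\phi\Big)\Big|_{w=w(t)},\qquad
J'=\sum_{A\subset\{1,2,3\}}\frac{t_0^{|\nn|}}{\eu_A}\Big\{\prod_{(a,b)\notin B_A}(1+[a,b])\Big\}_{8-|\nn|}.
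\]

\begin{Theorem}\label{ThmFormula}
For all $m_1\ge\dots\ge m_4\ge0$ and all $d\ge m_1+m_2$ the multi-degrees of the lifted stratum $\tSi_\mm$ are
\begin{equation}\label{EqMain}
N_\nn=-\sum\frac{2(t_2-t_1)J_0+(t_0-t_1)J_1+(2t_0-t_1-t_2)J_2+J'}{2(t_1-t_2)^2(t_0-t_1)(t_0-t_2)},
\end{equation}
where the sum is over the six permutations of $t_0,t_1,t_2$.
\end{Theorem}

By Lemma \ref{LemEnumerative} this gives the degree of every non-empty stratum $\lSi_{m_1\dots m_r}$ with $r\le4$.

\begin{proof}
We apply Lemma \ref{LemSlice} to the integral (\ref{EqSegre}). Put $D=-(t_1-t_2)^2(t_0-t_1)(t_0-t_2)$.
This is the product of the weights of $x^2,y^2,xz,yz$ relative to $xy$.

At the point $\langle xy,\mu\rangle$ of $S$ the ratio $\eu(TS)/\eu(TG)$ is the weight of $\mu/xy$ divided by $D$.
For $\mu=y^2,yz,z^2$ this weight is $t_2-t_1$, $t_0-t_1$, $2t_0-t_1-t_2$ respectively.
The components of $W^T$ are complete toric subvarieties, and each is mapped to a single point of $S$.
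Integrate over them by localization with respect to $(\C^*)^5$, and then specialize to $T$.
By Proposition \ref{PropToric} the components above our three points give $J_0,J_1,J_2$.
In particular the substitution $w=w(t)$ in the definition of $J_l$ is legitimate.

At the origin of $S'$ the ratio of the Euler classes is $1/D$, and all the $H_k$ restrict to $t_0$.
By Proposition \ref{PropSegre} the contribution is $J'/D$.

In the sum over the permutations, each pencil of the first type in (\ref{EqPencils}) occurs once and each of the other
pencils occurs twice. This gives (\ref{EqMain}).
\end{proof}

The proof applies without change to the equivariant integral of any polynomial in the $H_k$ and the Chern classes of $Q$.

\begin{Corollary}\label{CorSurfaces}
For $r\le4$ the formula determines the polynomials (\ref{EqLT}) for all surfaces. For any $r$ it determines the
coefficients of $d^{2r},\dots,d^{2r-7}$ in the polynomial that gives $\deg\lSi_{m_1\dots m_r}$ for $d\gg0$.
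\end{Corollary}
\begin{proof}
For $d\gg0$ consider the equivariant integral
\[
Z_\mm=\int_\cX c(Q)\prod_k(H_k-t_1)(H_k-t_2),
\]
which is computed as in (\ref{EqMain}). The variety $\cX$ maps birationally onto the closure of $U$ in the product of
$(\PP^2)^4$ and the Hilbert scheme, and $Q$ is the tautological bundle. So $Z_\mm$ is obtained by pushing $c(Q)$ forward to
$(\PP^2)^4$ and restricting to the point where all the $P_k$ are at the origin. It is therefore a local invariant: a
polynomial in the weight $dt_0$ of the line bundle and the tangent weights $t_0-t_1$, $t_0-t_2$.

Now take a toric surface $S$ with a sufficiently ample line bundle. The corresponding closure is locally a product over
the distinct points of the support. Localization on $S^r$ shows that $|\Aut|$ times the number of curves is
\[
\sum_{o_1,\dots,o_r}\frac{\{\prod_oZ_{\mm(o)}\}_{2r}}{\prod_k\eu(T_{o_k}S)} .
\]
Here $o$ and the $o_k$ run over the fixed points, $\mm(o)$ consists of the $m_k$ with $o_k=o$, and $Z_{\mm(o)}$ is
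evaluated at the weights at $o$. The surfaces $\PP^2$ and $\PP^1\times\PP^1$ suffice to determine the linear forms
$a_B$ with $\#B\le4$.

A term of (\ref{EqLT}) that contains a larger block has at most $r-4$ factors. So its degree in $d$ is at most $2r-8$.
\end{proof}

\begin{Remark}
The method stops at four points. Five general points determine their conic, so the degeneration to a double line
cannot be avoided by choosing another conic. We have no description of the flat limits in that degeneration.
\end{Remark}

\subsection{Dependence on the multiplicities}
A function of several integers is {\it piecewise quasi-polynomial} if its domain is covered by finitely many rational
polyhedra, on each of which it is a polynomial with periodic coefficients. The sum of such a function over the lattice
points of a polytope, given by rational linear inequalities in the point and the parameters, is piecewise quasi-polynomial
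in the parameters, cf.\ \cite{Wo}.

Let $b_r(m)$ be the coefficient of $d^{2r-6}$ in the polynomial that counts curves with $r$ ordinary $m$-fold points
for $d\gg0$.

\begin{Theorem}\label{ThmDependence}
$(1)$ For $r\le3$ the function $\deg\lSi_{m_1\dots m_r}$ is piecewise quasi-polynomial in $d,m_1,\dots,m_r$.

$(2)$ For every $r\ge4$ the unit circle is a natural boundary of $\sum_{m\ge2}b_r(m)q^m$.
In particular $b_r(m)$ satisfies no linear recurrence with polynomial coefficients, and $\deg\lSi_{m_1\dots m_r}$
is not piecewise quasi-polynomial.
\end{Theorem}

The proof occupies the rest of this section. Fix general numerical values of $t_0,t_1,t_2$.

\subsubsection{The quasi-polynomial part}
Consider the cone
\[
\cC^*=\{w\ |\ 0\le-w_k\le w_0\ \text{ for } k=1,\dots,4,\quad w\cdot\de\ge0\}\subset\cC_0 .
\]
The hyperplanes of its facets do not contain $w(t)$. Let $J^*$ be the part of $J_0$ that comes from $\cC^*$.

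\begin{Lemma}\label{LemQP}
The functions $J_0-J^*$, $J_1$, $J_2$, $J'$ are piecewise quasi-polynomial in $(d,\mm)$. If $m_4=0$, then so is $J^*$.
\end{Lemma}
\begin{proof}
If $\al_k=0$ for some $k\ge1$, then $M^\al$ is a representation of the Dynkin quiver $D_4$. It is a sum of
indecomposables from a finite list, with multiplicities piecewise linear in $\al$. The minimal weight is additive in
direct sums. So $h_\al$ is a combination of finitely many fixed functions, with coefficients piecewise linear in $\al$.

Let $w$ lie in $\cC_0\cup\cC_1\cup\cC_2$ but not in $\cC^*$. Then $w_k\ge0$ or $w_0+w_k\le0$ for some $k\ge1$.
In the first case $h_\al(w)$ does not change when $\al_k$ is replaced by $0$. In the second case some subrepresentation
of minimal weight contains $M^\al_k$ and its image. The quotient by these spaces is a general representation of $D_4$,
with $(\al_0-\al_k)_+$ at the centre.

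Thus on each region in question we can use a fan independent of $d$ and $\mm$. On each of its cones the coefficients of
$\kappa_{ij}$ are piecewise linear in $i,j,d,\mm$. The power sums of the $\kappa_{ij}$ are therefore piecewise
quasi-polynomial, and so is $\phi$ by Newton's identities. For $J'$ use the power sums over $B_A$.
\end{proof}

This proves part (1). By (\ref{EqLT}), the coefficients of $a_B$ for $\#B\le3$ and equal multiplicities are then
quasi-polynomial for $m\gg0$. In $b_r$ the only term with a larger block comes from one block of size four and $r-4$
singletons. The leading coefficient for a singleton is $\binom{m(m+1)/2}{2}$, cf.\ \cite[\S3.1.1]{Ke}.
So for $m\gg0$ the sequence $b_r$ is a quasi-polynomial plus a non-zero polynomial multiple of $b_4$.

Adding a quasi-polynomial does not affect a natural boundary. Neither does multiplication by a non-zero polynomial $P(m)$,
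since the operator $P(q\frac{d}{dq})$ has no singular points on the unit circle. By Lemma \ref{LemQP} it remains to
study the contribution of $J^*$ to $b_4$, with $\mm=(m,m,m,m)$, $\nn=0$ and $d\ge4m$.

\subsubsection{A triangulation of $\cC^*$}
For a representation $E$ define $w_E$ by $w_E\cdot\be=\langle\be,\dim E\rangle$. We recall the standard facts on
$\widetilde D_4$, cf.\ \cite[\S3.6]{Ri}. Let $\tau$ be the Auslander--Reiten translation, so that
$\Ext^1(E,E')\cong\Hom(E',\tau E)^*$, and let $I_0,\dots,I_4$ be the indecomposable injectives.
\begin{itemize}
\item An indecomposable $E$ is preprojective, regular or preinjective according as $w_E\cdot\de$ is negative, zero or positive.
\item The preinjective indecomposables are the $\tau^nI_k$, $n\ge0$. Define the {\it level} of such an $E$ as
$(w_E)_0/(w_E\cdot\de)$. For $k=0$ the level is $n+\frac12$ and $w_E\cdot\de=2$. For $k\ge1$ the level is $n$ and
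$w_E\cdot\de=1$. From level $\frac32$ on, all the entries of $\dim E$ are positive.
\item Non-zero maps between them do not increase the level. They have no non-zero maps to regular representations.
\item With $w_\infty=(2;-1,-1,-1,-1)$, for $E$ preinjective and $k\ge1$ we have
\begin{equation}\label{EqAR}
w_{\tau^2E}=w_E+(w_E\cdot\de)\,w_\infty,\qquad w_{\tau^nI_k}+w_{\tau^{n+1}I_k}=w_{\tau^nI_0}.
\end{equation}
\item A regular representation with only scalar endomorphisms either has dimension $\de$ or is one of six
representations $R$. The vectors $w_R$ are $(1;-1,-1,0,0)$ and the permutations of its last four entries.
\end{itemize}
Let $\cE$ consist of the six $R$ and the preinjective indecomposables of positive level. All the $w_E$ with $E\in\cE$
lie in $\cC^*$. A representation $E$ is {\it rigid} if $\Ext^1(E,E)=0$. The fan in the next lemma is a part of the
well-known cluster fan of the quiver.

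\begin{Lemma}\label{LemFan}
The cones spanned by the $w_E$, for the subsets of $\cE$ with rigid direct sum, form a unimodular fan that covers
$\cC^*\cap\{w\cdot\de>0\}$. The levels in one cone differ by at most $2$. Every $h_\al$ is linear on these cones, and
$h_\al(w_E)=-\dim\Ext^1(M^\al,E)$.
\end{Lemma}
\begin{proof}
A lattice point of $\cC^*$ with $w\cdot\de>0$ equals $w_N$ for a general representation $N$ with injective maps.
The indecomposable summands of $N$ have only scalar endomorphisms and no mutual extensions \cite{Kac}.
None of them is $I_k$ with $k\ge1$, and one of them, $E$, is preinjective.
A summand of dimension $\de$ is excluded, as $\langle\dim E,\de\rangle<0$. A preprojective summand $E'$ is excluded too,
as $\dim\Hom(E',\tau E)$ is an entry of some $\dim\tau^nE$ with $n\ge1$. So $N$ is a rigid sum of elements of $\cE$.
A rigid representation is determined by its dimension, hence the cones form a unimodular fan.

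If the level of $E'$ exceeds that of $E$ by more than $2$, then $\dim\Hom(E',\tau E)$ is an entry of the dimension of a
preinjective of level at least $\frac32$. Thus $\Ext^1(E,E')\ne0$. So the fan is locally finite on $w\cdot\de>0$, and it
covers the real points as well.

Let $E$ be rigid, possibly decomposable, and let $L\subset M$. Then
\[
\langle\dim L,\dim E\rangle\ge-\dim\Ext^1(L,E)\ge-\dim\Ext^1(M,E).
\]
Take for $L$ the common kernel of all the maps $M\to E$. Then $M/L$ embeds into a power of $E$, so $\Ext^1(M/L,E)=0$.
The long exact sequence shows that both inequalities are equalities. This gives the value of $h_\al(w_E)$, which is additive in $E$.
\end{proof}

For $\ell\in\frac12\Z_{>0}$ let $\Psi_\ell$ be the function, linear on these cones, that equals $w_E\cdot\de$ at the
vectors $w_E$ of level $\ell$ and vanishes at the others. It is supported on finitely many cones and extends by zero to $\cC^*$.

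\begin{Lemma}\label{LemSymmetric}
Let $s\ge1$ and $\al=((2s-e)_+;s,s,s,s)$. On $\cC^*$ we have $h_\al=0$ for $e\le0$, and
\[
h_\al=w\cdot\al-\sum_\ell(s-e\ell)_+\Psi_\ell\qquad\text{for }e\ge1 .
\]
\end{Lemma}
\begin{proof}
For $e\le0$, a direct sum gives $0\ge h_\al\ge sh_\de-e\,h_{(1;0,0,0,0)}=0$. For $e\ge2s$ clearly $h_\al=w\cdot\al$.

Let $0<e<2s$. The sum of the preinjective indecomposables of level $n$ has dimension $(4n;2n+1,\dots,2n+1)$.
For the level $n+\frac12$ the dimension is $(2n+1;n+1,\dots,n+1)$. Any two consecutive ones among these vectors
form a basis of the lattice of symmetric vectors, and their slopes increase from $0$ to $2$.
So $\al$ is the dimension of a sum of preinjectives of two adjacent levels $\ell',\ell'+\frac12$.
This sum is rigid, hence it is $M^\al$.

If $E\in\cE$ is regular or has level at least $\ell'+1$, then $\Hom(M^\al,E)=0$. Otherwise $\Ext^1(M^\al,E)=0$.
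In both cases Lemma \ref{LemFan} gives $h_\al(w_E)=w_E\cdot\al-(w_E\cdot\al)_+$. Finally, $w_E\cdot\al$ equals
$(s-e\ell)\,w_E\cdot\de$ for $E$ of level $\ell$, and equals $-e$ for $E$ regular.
\end{proof}

\subsubsection{The coefficient of $d^2$}
Put $X=|w|/4$ and $Y=-w_0-X$. At $w(t)$ these forms equal $t_1-t_0$ and $t_2-t_0$. So in $J^*$ we may replace $[a,b]$ by
$dt_0+aX+bY$. For $j\ge m$ the function $h_{\al(i,j)}$ vanishes. For $j<m$ write $(i,j)=(e-2s,m-s)$.
By Lemma \ref{LemSymmetric},
\[
\kappa_{ij}=\begin{cases}[m-s,\ m+s-e],&e\le0,\\
[m+s+e,\ m-s]-\sum_\ell(s-e\ell)_+\Psi_\ell,&e\ge1.\end{cases}
\]
As $(i,j)$ runs over $\Theta$, every $[a,b]$ occurs once, except for the $2m(m+1)$ pairs in
\[
B=\{a+b<2m\}\cup\{a+b=2m,\ a>m\}.
\]
Hence $\phi$ is the eighth Chern class of a virtual bundle $Q_0$ of rank $2m(m+1)$, twisted by $dt_0$. The class $Q_0$ does not
depend on $d$. With $\chi_{se}=(m+s+e)X+(m-s)Y$, the power sums of its Chern roots are
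\begin{equation}\label{EqPower}
p_\nu=\sum_{(a,b)\in B}(aX+bY)^\nu+\sum_{s=1}^m\sum_{e\ge1}
\Big(\chi_{se}^\nu-\big(\chi_{se}-\sum_\ell(s-e\ell)_+\Psi_\ell\big)^\nu\Big).
\end{equation}
The contribution of $J^*$ to the coefficient of $d^2$ in (\ref{EqMain}) is therefore $\binom{2m(m+1)-6}{2}g(m)$, where
\[
g(m)=\Lambda\big(c_6(Q_0)\big),\qquad
\Lambda(\psi)=\sum\frac{t_0^2\,\big(\int_{\cC^*}\psi\big)\big|_{w=w(t)}}{(t_1-t_2)(t_0-t_1)(t_0-t_2)} .
\]
The sum is again over the permutations. We must show that $\sum g(m)q^m$ has a natural boundary.

If $\int_{\cC^*}\psi$ is a linear form, then summing over the permutations shows that $\Lambda(\psi)$ is its value at
$w^*=(0;1,1,1,1)$. Let $\Pi$ be a non-zero monomial of degree $6$ in $X$, $Y$ and the functions $\Psi$, with highest level
$\ell\gg0$. All its levels are at least $\ell-2$, and the corresponding $\Psi$ vanish on the boundary of $\cC^*$.
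The unipotent map $w\mapsto w+(w\cdot\de)w_\infty$ shifts these functions by two levels, by (\ref{EqAR}).
Its powers grow linearly. So by \S\ref{SecFans}
\begin{equation}\label{EqBounds}
\Lambda(\Pi)=O(\ell),\quad O(1),\quad 0
\end{equation}
when $\Pi$ has six, five, or fewer than five factors $\Psi$, respectively.

\subsubsection{The asymptotic expansion}
We first estimate the coefficients of (\ref{EqPower}), viewed as a polynomial in $X$, $Y$ and the $\Psi_\ell$.
For a monomial without $\Psi$ the coefficient is a polynomial in $m$ of degree at most $\nu+2$.

For a monomial with highest level $\ell$ the coefficient is $\sum_{s\le m}\sum_{0<e\ell<s}f(m,s,e\ell)$.
Here $f$ is a form of degree $\nu$ that vanishes for $e\ell=s$, with coefficients bounded uniformly in $\ell$.
The sum is zero for $\ell\ge m$. By the Euler--Maclaurin formula the inner sum is
\[
\frac1\ell\int_0^sf(m,s,v)\,dv-\frac12f(m,s,0)+O(\ell m^{\nu-1}).
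\]
So for $\ell<m$ the coefficient has the form
\begin{equation}\label{EqCoeff}
\frac{m^{\nu+2}}{\ell}\Big(*+*\frac\ell m+O\Big(\frac{\ell^2}{m^2}\Big)\Big).
\end{equation}
Here and below $*$ denotes a number independent of $m$ and bounded in $\ell$.

For $\nu=1$ we need more terms. Let $\langle v\rangle$ be the fractional part of $v$. Then
\[
\sum_{e\ge1}(s-e\ell)_+=\frac{s^2}{2\ell}-\frac s2+\frac\ell2\langle s/\ell\rangle\big(1-\langle s/\ell\rangle\big).
\]
So the coefficient of $\Psi_\ell$ in $p_1$ is exactly
\begin{equation}\label{EqCoeffOne}
\frac{m^3}{\ell}\Big(\frac16+*\frac\ell m+*\frac{\ell^2}{m^2}\Big)+\omega_\ell(m),
\end{equation}
where $\omega_\ell=O(\ell^2)$ has period $2\ell$. The Fourier series of the second Bernoulli polynomial gives
\begin{equation}\label{EqFourier}
\omega_\ell(m)-\omega_\ell(m-1)={\rm const}-\frac{\ell}{4\pi^2}\sum_{n\ne0}\frac{\exp(2\pi\sqrt{-1}\,nm/\ell)}{n^2}.
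\end{equation}

By Newton's identities, $c_6(Q_0)$ is $p_1^6/720$ plus a combination of products of at most five power sums.
Expand a product of $l$ power sums into monomials. There are boundedly many non-zero monomials of each highest level $\ell$.
By (\ref{EqBounds}), each of them contributes $O(m^{6+2l}\ell^{1-l})$ to $g(m)$. Now sum over $\ell<m$.
\begin{itemize}
\item For $l\le4$ the total is $O(m^{14})$.
\item For $l=5$ keep two terms in $\ell/m$, using (\ref{EqCoeff}). The error is $O(m^{14})$.
\item For $l=6$ keep the terms up to $(\ell/m)^3$, using (\ref{EqCoeffOne}). The error is $O(m^{14}\log m)$.
\end{itemize}
The retained series converge absolutely, and extending them to all $\ell$ changes them by $O(m^{14})$. We obtain
\begin{equation}\label{EqAsymptotic}
g(m)=(\text{a polynomial in }m)+m^{15}\,\Omega(m)+O(m^{14}\log m),\qquad\Omega=\sum_\ell\ga_\ell\,\omega_\ell,
\end{equation}
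where
\[
\ga_\ell=\frac{\Lambda(\Psi_\ell\Phi^5)}{120}=O(\ell^{-4}),\qquad
\Phi=\lim_{m\to\infty}\frac{p_1}{m^3}=-\frac43w_0+\sum_\ell\frac{\Psi_\ell}{6\ell}.
\]

\begin{Lemma}\label{LemPositive}
For $\ell\gg0$ we have $\ga_\ell\ge0$, with strict inequality if $\ell\notin\Z$.
\end{Lemma}
\begin{proof}
The function $\Phi$ is convex, since the $h_\al$ are concave. By (\ref{EqBrion}), $\ga_\ell$ is a positive combination of the
integrals $\int_{P_\rho}\xi(w^*)\,d\xi$, where $\rho$ runs over the rays $\R_{\ge0}w_E$ of level $\ell$.

Put $\Phi_0=\Phi+\frac43w_0$. Replacing $\Phi$ by $\Phi_0$ does not change these integrals, as $w^*_0=0$. After this
replacement every $\xi\in P_\rho$ satisfies $\xi\le\Phi_0$ on $\cC^*$ and $\xi(w_E)=\Phi_0(w_E)>0$.
In particular $\xi(w_R)\le0$ for the six regular $R$.

Write $w_E=\frac14(w_E\cdot\de)w^*+v$, so that $v\cdot\de=0$. By (\ref{EqAR}) the direction of $v$ tends to that of
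$w_\infty=\frac13\sum w_R$ as $\ell\to\infty$. The $w_R$ span the hyperplane $w\cdot\de=0$. Hence for $\ell\gg0$
the vector $v$ is a non-negative combination of them. Then $\xi(v)\le0$, and so $\xi(w^*)>0$. This proves $\ga_\ell\ge0$.

Let $E=\tau^nI_0$. Adding to $E$ one of $\tau^nI_k$, $\tau^{n+1}I_k$ for each $k\ge1$ gives a rigid representation.
By (\ref{EqAR}) these sixteen cones surround $\rho$. So $P_\rho$ is a cube with the side
\[
\frac16\Big(\frac1n+\frac1{n+1}-\frac4{2n+1}\Big)>0,
\]
and $\ga_{n+1/2}>0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmDependence}]
Let $\zeta$ be a root of unity of large prime order $p$. The series for $\Omega$ converges uniformly, so the mean value of
$\big(\Omega(m)-\Omega(m-1)\big)\zeta^m$ can be computed term by term. Only the levels with $p\mid2\ell$ contribute,
and they are all large. By (\ref{EqFourier}) and Lemma \ref{LemPositive} all the contributions are non-positive, and that
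of $\ell=p/2$ is negative.

Hence the mean value of $\Omega(m)\zeta^m$ is non-zero. By (\ref{EqAsymptotic}) and partial summation,
$\sum g(m)q^m$ is asymptotic to a non-zero multiple of $(1-q/\zeta)^{-16}$ as $q$ tends to $\zeta$ radially.
Such points $\zeta$ are dense in the unit circle, which is therefore a natural boundary.

A sequence that satisfies a linear recurrence with polynomial coefficients has a generating series with finitely many
singularities. Finally, if $\deg\lSi_{m_1\dots m_r}$ were piecewise quasi-polynomial, then $b_r(m)$ would be a
quasi-polynomial for $m\gg0$.
\end{proof}

\appendix
\section{A numerical check: four nodes}
This computation is not used in the proofs. Take the local polynomial $Z_\mm$ of Corollary \ref{CorSurfaces} for
$\mm=(2,2,2,2)$, and specialize to $(t_0,t_1,t_2)=(0,t,-t)$. The fixed points over the origin give monomial schemes of
length $12$. Collecting the terms with the same Young diagram $\Gamma$ we get
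\[
Z_\mm=\sum_\Gamma n_\Gamma\prod_{(a,b)\in\Gamma}\big(1+(a-b)t\big).
\]
The coefficients are listed below; transposed diagrams have equal coefficients.
\[
\begin{array}{c|cccccc}
\Gamma&(8,4)&(6,4,2)&(6,4,1,1)&(6,3,2,1)&(5,4,2,1)&(4,4,2,2)\\\hline
n_\Gamma&1/24&-3/80&1/6&4/15&-1/48&1/6
\end{array}
\]
The sum equals $(1-t^2)(1+39t^2+618t^4+4166t^6+936t^8)$. With $c=-t^2$, its decomposition according to the
partitions of the four points is
\[
A_1^4+6cA_1^2A_2+c^2(3A_2^2+4A_1A_3)+c^3A_4,
\]
where $A_1=1+c$, $A_2=-7A_1$, $A_3=138A_1$ and $A_4=(-4824+936c)A_1$.
So in the form $a_B$ for four nodes the coefficient of $L^2$ is $\binom62\cdot(-4824)=-72360$, and the coefficient of
$c_2(S)$ is $-4824+936=-3888$. Both agree with \cite[\S1]{KP}.

\end{document}
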